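\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\PC}{\mathcal P}
\newcommand{\DC}{\mathcal D}
\newcommand{\e}{\varepsilon}
\newcommand{\Fb}{\bar F}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\title{Attainable limit shapes of sample clouds from meta distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A copula can be given heavy-tailed margins or light-tailed margins. In the first case its extremes are described by an exponent measure, in the second by the limit set of the scaled sample clouds. Balkema, Embrechts and Nolde constructed families of examples in which one of these objects changes while the other is kept. We determine all pairs that occur, in every dimension and for arbitrary prescribed continuous, strictly increasing margins with rapidly varying tails. For equal symmetric margins, the limit set must be star-shaped and must touch each face of the cube whose associated cone is charged by the exponent measure. There is no other restriction. For such margins we also determine which limit sets can be reached from an arbitrary given distribution by a perturbation of prescribed size that leaves the margins unchanged. For meta densities based on a density of Student type in $\R^d$, the limit set survives all perturbations whose relative tail mass is $o(t^{-\beta})$ if and only if $\beta\ge d-1$.
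\end{abstract}

\section{Introduction}

Take a multivariate Student $t$ distribution and transform its margins into Gaussian ones. The result is a \emph{meta distribution}: the margins are new and the copula is old. Scaled sample clouds from the original distribution converge to a Poisson point process, whose mean measure $\rho$ is the exponent measure. Scaled sample clouds from the meta distribution converge onto a compact set $E$, computed in \cite{BEN10}. Both $\rho$ and $E$ are used to describe dependence between extremes, so one would like to know how they are related, and how stable $E$ is.

These questions were raised by Balkema, Embrechts and Nolde \cite{BEN12}, who ask for copulas with given margins for which both limits exist. In their standard set-up they show that $E$ can be kept while $\rho$ is replaced by any exponent measure with the same margins in each open orthant (Proposition 3.7). They show that $\rho$ can be kept while $E$ is replaced by the union $E_\times$ of the diagonals of the cube, or by the union of $E_\times$ and a star-shaped body with a continuous gauge function (Propositions 3.8 and 3.9). They also give a sufficient condition for stability in terms of block partitions (Theorem 3.5), and prove that $E$ contains the vertex of any open orthant charged by $\rho$ (Proposition 3.10).

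Other work gives necessary conditions, or treats special models. Kinoshita and Resnick \cite{KR91} proved that limit sets are star-shaped and characterized convergence to a given set; Pritchard \cite{P96} related this convergence to large deviations. A bivariate limit set that misses the vertex forces asymptotic independence \cite{BN10}. Nolde and Wadsworth \cite{NW22} link the limit set to several coefficients of extremal dependence, and its points of contact with the cube are used to describe which variables may be large together; see also \cite{PW26}. Criteria for asymptotic dependence are known for homothetic densities \cite{BN12} and for bivariate truncated gamma models \cite{LW26}. To our knowledge neither the set of possible pairs $(\rho,E)$ nor the size of the perturbation needed to change $E$ has been determined.

We solve both problems. Theorem~\ref{tpairs} describes all pairs $(\rho,E)$. The margins are attained exactly, they need not be equal or of Weibull type, and the copula may be taken to have a positive smooth density. Theorem~\ref{tsize} starts from an arbitrary distribution with equal symmetric margins. It gives a necessary and sufficient condition for $E$ to be reachable by a perturbation of given size in total variation which preserves the margins. Suppose the heavy tails have exponent $\lambda$ and the light tails have Weibull exponent $\theta$. Then the cheapest way to turn a limit set $E_0$ into $E$ moves a tail mass of power order
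\[
t^{-\lambda/\gamma^\theta},\qquad \gamma=\sup\{\|u\|_\infty: u\in E\,\triangle\,E_0\};
\]
see Corollary~\ref{ccost}. Theorem~\ref{tstandard} applies these results to the standard set-up. It finds all limit sets compatible with the given $\rho$, realizes them without changing the density far out on any ray, and identifies $d-1$ as the critical exponent for stability.

The necessity half of Theorem~\ref{tpairs} extends the known conditions mentioned above; the converse is the new part. Two devices are taken from \cite{BEN12}: superposing a component with negligible margins, and correcting margins by a quantile transformation. Products of a random radius and a random direction are also a standard tool. To keep a perturbation small we apply the quantile transformation only to a thin part of the distribution, which is removed and then put back with a different copula.

Section~\ref{sprelim} fixes the setting, Section~\ref{sres} contains the results and their proofs, and Section~\ref{sdisc} comments on their meaning and scope.

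\subsection*{Summary of notation}

The dimension is $d\ge2$. Heavy-tailed vectors live in $z$-space and light-tailed vectors in $x$-space.

\begin{center}
\begin{tabular}{ll}
\hline
Symbol & Description\\
\hline
$\|z\|$, $m(z)$ & $\max_i|z_i|$ and $\min_i|z_i|$\\
$C$, $E_\times$ & the cube $[-1,1]^d$; the union of the segments from $0$ to its vertices\\
$Q_\delta$ & the cone $\{w:\sgn w_i=\delta_i\text{ for all }i\}$, for $\delta\in\{-1,0,1\}^d\setminus\{0\}$\\
$C_\delta$ & the face $\{u\in C:u_i=\delta_i\text{ whenever }\delta_i\ne0\}$\\
facet & one of the $2d$ faces $\{u\in C:u_i=1\}$, $\{u\in C:u_i=-1\}$\\
$a\asymp b$, $a\sim b$ & $a/b$ and $b/a$ are eventually bounded; $a/b\to1$\\
$|\pi^*-\pi|$ & the total variation measure of $\pi^*-\pi$\\
\hline
\end{tabular}
\end{center}

\section{Preliminaries}\label{sprelim}

\subsection{Definitions and set-up}

Fix a continuous, strictly increasing, symmetric distribution function (d.f.) $F_0$ on $\R$ whose tail $\Fb=1-F_0$ varies regularly with exponent $-\lambda<0$. Let $\PC$ be the set of probability measures on $\R^d$ with all margins equal to $F_0$. Choosing $\pi\in\PC$ amounts to choosing a copula.

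The meta margins $G_1,\dots,G_d$ are continuous, strictly increasing d.f.s on $\R$. We put their medians at zero, and assume that both tails vary rapidly:
\[
\frac{1-G_i(cs)}{1-G_i(s)}\to0,\qquad \frac{G_i(-cs)}{G_i(-s)}\to0,\qquad s\to\infty,\ c>1 .
\]
This is the classical condition for scaled univariate extremes to converge to a nonzero constant in probability. The map $\ell_i=G_i^{-1}\circ F_0$ is an increasing homeomorphism of $\R$ fixing zero, and the functions $t\mapsto|\ell_i(\pm t)|$ vary slowly. If $Z$ has law $\pi\in\PC$, then $X=(\ell_i(Z_i))_i$ has the meta distribution. For $t>0$ define the scaled meta transformation $S_t$ by
\[
(S_tz)_i=\ell_i(z_i)/|\ell_i(\pm t)|,\qquad\text{where $\pm$ is the sign of $z_i$.}
\]
It maps $tC$ onto $C$. The map $D_{r,t}=S_t\circ S_r^{-1}$ multiplies the $i$th coordinate by $\ell_i(\pm r)/\ell_i(\pm t)$, according to its sign. Convergence of such maps means convergence of these $2d$ factors.

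\begin{definition}
Let $\Gamma$ be the set of all limits of sequences $D_{r_k,t_k}$ with $0<r_k\le t_k$ and $t_k\to\infty$. A set $E$ is \emph{$\Gamma$-star-shaped} if $DE\subset E$ for all $D\in\Gamma$.
\end{definition}

The set $\Gamma$ contains the zero map and the identity. We speak of the \emph{symmetric case} if all $G_i$ equal one symmetric d.f.\ $G_0$. Then $\ell_i=\ell$ is odd, $S_tz=x/\ell(t)$ where $x=(\ell(z_i))_i$, and $\Gamma$ consists of the multiplications by scalars in $[0,1]$. So in this case $\Gamma$-star-shaped means star-shaped about the origin.

\begin{definition}[\cite{BEN10,BEN12}]\label{dssu}
The \emph{standard set-up} is the symmetric case with the following additional assumptions. The d.f.\ $F_0$ has a positive continuous density. The measure $\pi\in\PC$ has a positive continuous density $f(z)\sim f_*(n_D(z))$, $\|z\|\to\infty$. Here $f_*$ is continuous, decreasing and regularly varying with exponent $-\lambda-d$, and $n_D$ is the continuous gauge function of a bounded open star-shaped neighbourhood of the origin. The d.f.\ $G_0$ has a positive continuous density asymptotic to a von Mises function $e^{-\psi}$, where $\psi$ varies regularly with exponent $\theta>0$.
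\end{definition}

In the standard set-up $-\log(1-G_0)\sim\psi$, and by Karamata's theorem
\begin{equation}\label{qf}
f(z)\asymp \Fb(\|z\|)/\|z\|^d,\qquad\|z\|\to\infty .
\end{equation}
We use the basic facts on regular variation (uniform convergence, Potter's bounds, inversion) without comment; see \cite{BGT}.

\subsection{Convergence of sample clouds}

Write $\sigma\in\DC(\rho)$ if $\sigma(t\,\cdot)/\Fb(t)\to\rho$ weakly on the complement of every centered cube. Let $\Fb(c_n)=1/n$, and let $Z^{(1)},Z^{(2)},\dots$ be independent with law $\pi\in\PC$. Then $\pi\in\DC(\rho)$ if and only if the clouds $\{Z^{(k)}/c_n:k\le n\}$ converge to the Poisson point process with mean measure $\rho$ \cite[Proposition 3.21]{R87}. The measure $\rho$ on $\R^d\setminus\{0\}$ then satisfies
\begin{equation}\label{qrho}
\rho(rA)=r^{-\lambda}\rho(A)\quad(r>0),\qquad \rho\{w_i>1\}=\rho\{w_i<-1\}=1\quad(i=1,\dots,d).
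\end{equation}
An \emph{exponent measure} is any measure satisfying \eqref{qrho}.

The meta sample cloud is $\{S_{c_n}Z^{(k)}:k\le n\}$; each half-axis in $x$-space is scaled by the corresponding marginal quantile. We say that $\pi$ \emph{has limit set} $E$, a compact set, if these clouds converge onto $E$. This means that the probability of a point outside any given open set $U\supset E$ tends to zero, and that the number of points in any open set meeting $E$ tends to infinity in probability. In the standard set-up $\pi\in\DC(\rho)$ for a measure $\rho$ with a positive density, and by \cite[Theorem 2.6]{BEN10} the limit set is
\begin{equation}\label{qE}
E_{\lambda,\theta}=\{u:q(u)\ge0\},\qquad q(u)=|u_1|^\theta+\dots+|u_d|^\theta+\lambda-(\lambda+d)\|u\|^\theta .
\end{equation}

We need a version of the limit set that always exists. A \emph{tail function} is a positive, continuous, strictly decreasing function $H$ on $[0,\infty)$ which varies regularly with a negative exponent. For a finite measure $\sigma$ on $\R^d$ put $\sigma_t^H(A)=\sigma(S_t^{-1}A)/H(t)$ and
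\begin{align*}
E_H^+(\sigma)&=\{p:\textstyle\limsup_{t\to\infty}\sigma^H_t(U)>0\text{ for every neighbourhood $U$ of $p$}\},\\
E_H^-(\sigma)&=\{p:\textstyle\lim_{t\to\infty}\sigma^H_t(U)=\infty\text{ for every neighbourhood $U$ of $p$}\}.
\end{align*}
We omit $H$ when $H=\Fb$. These sets are closed, increase with $\sigma$, and do not change if $\sigma$ is multiplied by a positive constant. Clearly $E_H^-\subset E_H^+$, and
\begin{equation}\label{qsum}
E^+(\sigma+\sigma')=E^+(\sigma)\cup E^+(\sigma'),\qquad E^-(\sigma+\sigma')\subset E^-(\sigma)\cup E^+(\sigma').
\end{equation}

\begin{lemma}\label{lbasic}
\textup{(a)} If $\sigma\{\|z\|>t\}=O(H(t))$, then $E_H^+(\sigma)\subset C$, and $\sigma_t^H(U^c)\to0$ for every open $U\supset E_H^+(\sigma)$.

\textup{(b)} A measure $\pi\in\PC$ has limit set $E$ if and only if $E^+(\pi)=E^-(\pi)=E$.

\textup{(c)} Limit sets are $\Gamma$-star-shaped. In the symmetric case $E^+(\sigma)$ and $E^-(\sigma)$ are always star-shaped.
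\end{lemma}

\begin{proof}
(a) Fix $\e>0$ and $M>1$. By slow variation, $\|S_tz\|>1+\e$ implies $\|z\|>Mt$ for large $t$. As $M$ is arbitrary, $\sigma_t^H\{\|u\|>1+\e\}\to0$. The compact set $2C\setminus U$ is covered by finitely many open sets whose $\sigma_t^H$-mass tends to zero.

(b) The number of points of the $n$th cloud in a set $A$ is binomial with mean $\pi_{c_n}(A)$. So convergence onto $E$ means that $\pi_{c_n}(U^c)\to0$ for open $U\supset E$ and $\pi_{c_n}(U)\to\infty$ for open $U$ meeting $E$. For $c_n\le t\le c_{n+1}$ we have $\Fb(t)\sim1/n$ and $D_{c_n,t}\to\mathrm{id}$, so $c_n$ may be replaced by a continuous parameter. Now use (a).

(c) Let $p$ lie in the limit set $E$ and let $D=\lim D_{r_k,t_k}\in\Gamma$. If $(r_k)$ has a bounded subsequence then $D=0$, and $0\in E$ is clear. Otherwise, given a neighbourhood $U$ of $Dp$, there is a neighbourhood $U'$ of $p$ with $D_{r_k,t_k}U'\subset U$ for large $k$. Then $\pi_{t_k}(U)\ge\pi_{r_k}(U')\to\infty$, so $Dp\in E^+(\pi)=E$. In the symmetric case, for $0<a<1$ and $\ell(r)=a\ell(t)$ we have $\sigma_t(aU)\ge\sigma_r(U)$. This gives the last statement.
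\end{proof}

\subsection{Further notation and conventions}

By slow variation and a diagonal argument there are nondecreasing functions $\xi\le\phi$ on $[0,\infty)$, with $0<\phi(t)\le t$ for $t>0$ and $\phi(0)=\xi(0)=0$, such that
\begin{equation}\label{qphi}
\xi(t)\to\infty,\qquad \phi(t)/t\to0,\qquad D_{\xi(t),t}\to0,\qquad D_{\phi(t),t}\to\mathrm{id}.
\end{equation}
We fix them. By monotonicity, $D_{r,t}\to\mathrm{id}$ uniformly in $\phi(t)\le r\le Mt$ for every $M$. Note that $H(\phi(t))/H(t)\to\infty$ for every tail function $H$.

A \emph{rate for $H$} is a positive, continuous, nonincreasing, slowly varying function $\omega$ with
\begin{equation}\label{qrate}
\omega(t)\to0,\qquad\omega(t)H(\phi(t))/H(t)\to\infty .
\end{equation}
Then $\omega H$ is a tail function. Every bounded function $a(t)\to0$ is dominated by a rate for $H$. Indeed, we may assume $a(t)\ge(H(t)/H(\phi(t)))^{1/2}$, and take
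\[
\omega(t)=\sup_{r\ge0}\,a(r)\min\{1,\log(2+r)/\log(2+t)\}.
\]
This function decreases to zero, while $\omega(t)\log(2+t)$ increases.

Finally, $N$ denotes a random vector, independent of all else, with a $C^\infty$ density that is positive on $(-1,1)^d$ and zero elsewhere.

\section{Results}\label{sres}

\subsection{Preview}

We answer two questions.
\begin{itemize}
\item[(Q.1)] For which pairs $(\rho,E)$ is there a measure in $\PC\cap\DC(\rho)$ with limit set $E$?
\item[(Q.2)] Given $\pi\in\PC$ and a tail function $H$, which limit sets belong to measures $\pi^*\in\PC$ with $|\pi^*-\pi|\{\|z\|>t\}=o(H(t))$?
\end{itemize}
Section~\ref{spairs} treats (Q.1), Section~\ref{ssize} treats (Q.2), and Section~\ref{sstandard} makes the answers explicit in the standard set-up. All constructions rest on two lemmas. The first lets us smooth a distribution and adjust its margins. The second produces a prescribed limit set.

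Call $Z'$ a \emph{mild displacement} of $Z$ if there is a constant $M$ such that, almost surely and for each $i$, either $|Z_i|,|Z_i'|\le M$ or $1/M\le Z_i'/Z_i\le M$. For example, $Z+N$ is a mild displacement of $Z$.

\begin{lemma}\label{lmild}
\textup{(a)} A mild displacement changes neither $E_H^+$ nor $E_H^-$.

\textup{(b)} Let $A$ and $A'$ be continuous, strictly increasing d.f.s whose four tails are all $\asymp H_1$ for a tail function $H_1$, and let $T=(A')^{-1}\circ A$. Then $T(y)/y$ is eventually bounded away from $0$ and $\infty$ as $|y|\to\infty$. So applying such maps to the coordinates is a mild displacement. If the four tails are $\sim H_1$, then $T(y)/y\to1$.
\end{lemma}

\begin{proof}
(a) Let $\e>0$. If $|Z_i|$ exceeds a constant depending on $\e$, then $Z_i$ and $Z'_i$ have the same sign, and both $\ell_i(Z_i')/\ell_i(Z_i)$ and its reciprocal are within $\e$ of one. Otherwise both coordinates are bounded, and their images under $S_t$ tend to zero uniformly. Hence for all large $t$
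\[
\|S_tZ-S_tZ'\|\le\e\bigl(1+\min\{\|S_tZ\|,\|S_tZ'\|\}\bigr).
\]
The claim now follows from the definitions.

(b) We have $H_1(|T(y)|)\asymp H_1(|y|)$, respectively $\sim$, and $H_1$ varies regularly with a negative exponent.
\end{proof}

\begin{lemma}\label{lmodel}
Let $E\subset C$ be compact and $\Gamma$-star-shaped. Let $R>0$ and $V$ be independent, let the law of $V$ have support $E$, and assume
\[
\PP\{R>t\}=O(H(t)),\qquad\PP\{R>\phi(t)\}/H(t)\to\infty .
\]
Suppose that $\|Y\|\le R$ and $\|S_RY-V\|\le\eta(R)$ for a function $\eta(r)\to0$, $r\to\infty$. Then the law $\sigma$ of $Y$ satisfies $E_H^+(\sigma)=E_H^-(\sigma)=E$.
\end{lemma}

\begin{proof}
Note that $S_tY=D_{R,t}S_RY$ and $S_RY\in C$. Let $U\supset E$ be open and $M>1$. We claim that $S_tY\in U$ on $\{R\le Mt\}$ for large $t$. If not, there are $t_k\to\infty$, $r_k\le Mt_k$ and $u_k\in C$ with $\dist(u_k,E)\le\eta(r_k)$ and $D_{r_k,t_k}u_k\notin U$. Pass to a subsequence along which $u_k\to u$, $D_{r_k,t_k}\to D\in\Gamma$, and $r_k$ is bounded or tends to infinity. (If $r_k>t_k$ along the subsequence, then $D=\mathrm{id}$.) In the bounded case $D=0$, and in the other case $u\in E$. Either way $Du\in E$, a contradiction.

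So $\limsup\sigma_t^H(U^c)\le\limsup\PP\{R>Mt\}/H(t)$, and the right side tends to zero as $M\to\infty$. This proves $E_H^+(\sigma)\subset E$.

On $\{\phi(t)<R\le t\}$ we have $\|S_tY-V\|\to0$ uniformly. So for $p\in E$, $\e>0$ and large $t$,
\[
\sigma_t^H(p+2\e C)\ge\PP\{V\in p+\e C\}\,\PP\{\phi(t)<R\le t\}/H(t)\to\infty .\qedhere
\]
\end{proof}

\subsection{Compatible pairs}\label{spairs}

\begin{theorem}\label{tpairs}
Let $\rho$ be an exponent measure and $E\subset\R^d$ a compact set. There is a measure $\pi\in\PC\cap\DC(\rho)$ with limit set $E$ if and only if
\begin{itemize}
\item[\textup{(i)}] $E$ is a $\Gamma$-star-shaped subset of $C$, and
\item[\textup{(ii)}] $E\cap C_\delta\ne\emptyset$ whenever $\rho(Q_\delta)>0$.
\end{itemize}
In that case $\pi$ may be chosen so that its copula has a positive $C^\infty$ density on $(0,1)^d$.
\end{theorem}

\begin{proof}
\emph{Necessity.} Lemma~\ref{lbasic} gives (i). Suppose $\rho(Q_\delta)>0$. For some $M$ the open set
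\[
A=\{w:\|w\|<M,\ \delta_iw_i>1/M\text{ whenever }\delta_i\ne0\}
\]
has positive measure, so $\liminf\pi(tA)/\Fb(t)>0$. By slow variation, $\dist(S_tz,C_\delta)\to0$ uniformly in $z\in tA$. If $E$ missed $C_\delta$, this would contradict Lemma~\ref{lbasic}(a).

\emph{Sufficiency.} Put $c=\rho\{\|w\|>1\}$. Let $\Lambda$ be the law of $w/\|w\|$ under the restriction of $\rho/c$ to $\{\|w\|>1\}$. For each $\delta$ with $\rho(Q_\delta)>0$ choose $p^\delta\in E\cap C_\delta$. Define a pair $(W,V)$ as follows. With probability $1/2$, $W$ has law $\Lambda$ and $V=p^{\sgn W}$. With probability $1/2$, $W=0$ and $V$ has a law with support $E$. In both cases $V_i=\sgn W_i$ whenever $W_i\ne0$. Let $R>0$ be independent of $(W,V)$, with $\PP\{R>t\}\sim4c\Fb(t)$, and set
\[
Y_i=\begin{cases}\sgn(W_i)\max\{R|W_i|,\phi(R)\},&W_i\ne0,\\[2pt] (S_{\phi(R)}^{-1}V)_i,&W_i=0.\end{cases}
\]
Then $\|Y\|\le R$ and $\|Y-RW\|\le\phi(R)$. In both cases $(S_RY)_i$ equals $V_i$ times a factor between $\ell_i(\pm\phi(R))/\ell_i(\pm R)$ and one. So Lemma~\ref{lmodel} applies with $H=\Fb$. With Lemma~\ref{lmild}(a) it shows that the law $\sigma'$ of $Y+N$ has $E^\pm(\sigma')=E$.

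The law of $RW$ lies in $\DC(2\rho)$. So does $\sigma'$. Indeed, $\|Y+N-RW\|/t\to0$ uniformly on $\{R\le Mt\}$, while $\PP\{R>Mt\}/\Fb(t)\to4cM^{-\lambda}$, which is small for large $M$.

To make the density positive, let $L$ be an independent positive integer with $\PP\{L=k\}$ proportional to $2^{-k}\Fb(t_k)$, where $t_k=\sup\{t:\xi(t)<k\}$. Then $\PP\{L>\xi(t)\}=o(\Fb(t))$. The law $\sigma''$ of $LN$ therefore has tail $o(\Fb)$, and $E^+(\sigma'')\subset\{0\}$ by \eqref{qphi}. Its density and marginal densities are positive and $C^\infty$.

Thus $\sigma=(\sigma'+\sigma'')/2$ lies in $\DC(\rho)$, has $E^\pm(\sigma)=E$, and has a copula with a positive $C^\infty$ density. By \eqref{qrho} its marginal tails are $\sim\Fb$. Let $\pi=T(\sigma)$, where $T$ is the increasing coordinatewise map which turns the margins into $F_0$. Lemma~\ref{lmild} gives $E^\pm(\pi)=E$ and $\|Tz-z\|=o(\|z\|)$. The latter implies $\pi\in\DC(\rho)$.
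\end{proof}

We call $\rho$ and $E$ \emph{compatible} if (i) and (ii) hold. Asymptotic independence corresponds to the exponent measure on the $2d$ half-axes.

\begin{corollary}\label{cpairs}
Consider the symmetric case.
\begin{itemize}
\item[\textup{(a)}] The limit sets of measures in $\PC$ are exactly the compact star-shaped subsets of $C$ which meet every facet. Each of them is compatible with asymptotic independence.
\item[\textup{(b)}] Such a set is compatible with every exponent measure if and only if it contains $E_\times$.
\item[\textup{(c)}] It is compatible with asymptotic independence only, if and only if none of its points has two coordinates of modulus one.
\end{itemize}
\end{corollary}

\begin{proof}
For $\pi\in\PC$ each of the sets $\{\pm u_i\ge1\}$ has $\pi_t$-mass one. So a limit set meets every facet, by Lemma~\ref{lbasic}(a). For the measure on the half-axes, condition (ii) asks exactly this. That proves (a). For (b), every face contains a vertex, and a measure charging all open orthants requires all vertices. For (c), a point of $E$ with $|u_i|=|u_j|=1$, $i\neq j$, allows us to replace the two corresponding half-axes by the ray which bisects them. Without such a point, (ii) confines $\rho$ to the axes.
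\end{proof}

In particular $E_{\lambda,\theta}$ is compatible with every exponent measure. The restriction on orthant margins in \cite[Proposition 3.7]{BEN12} is therefore not needed.

\begin{remark}
The same criterion holds for exponential margins, with $\rho$ on $[0,\infty)^d$ and $E\subset[0,1]^d$. For sufficiency, apply the theorem with Laplace margins to $\rho+\rho(-\,\cdot)$ and $E\cup(-E)$, and take absolute values of the coordinates. For necessity, multiply the vector by an independent random sign.
\end{remark}

\subsection{Perturbations of a given size}\label{ssize}

From now on we are in the symmetric case. Write $\hat z=S_{\|z\|}z=x/\|x\|\in\partial C$ for the direction of $z\neq0$ as seen in $x$-space. The vector $S_tz$ is a positive multiple of $\hat z$, and it can stay away from zero as $t\to\infty$ only if $\|z\|\to\infty$. Hence, for closed $\Sigma\subset\partial C$,
\begin{equation}\label{qcone}
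E^+(\sigma)\subset[0,\infty)\Sigma\quad\text{if $\sigma$ is carried by a set on which $\dist(\hat z,\Sigma)\to0$ as $\|z\|\to\infty$.}
\end{equation}

Let $H=O(\Fb)$ be a tail function, and define $s(t)$ for large $t$ by $\Fb(s(t))=H(t)$. We say that $H$ has \emph{radius} $\gamma\in(0,1]$ if $\ell(t)/\ell(s(t))\to\gamma$. Since $S_{s(t)}$ is $S_t$ times this quotient,
\begin{equation}\label{qrad}
E^\pm(\sigma)=\gamma E_H^\pm(\sigma)\quad\text{for every finite measure }\sigma .
\end{equation}
The function $\Fb$ has radius one. Suppose that $-\log(1-G_0)$ varies regularly with exponent $\theta>0$. Then $\ell(t)$ is a regularly varying function of $\log t$ with exponent $1/\theta$. So every tail function $H=O(\Fb)$ with exponent $-\kappa$ has radius
\begin{equation}\label{qweib}
\gamma=(\lambda/\kappa)^{1/\theta}.
\end{equation}

\begin{definition}
An \emph{$H$-perturbation} of $\pi\in\PC$ is a measure $\pi^*\in\PC$ with
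\[
|\pi^*-\pi|\{\|z\|>t\}=o(H(t)).
\]
The \emph{$H$-core} $\Sigma_H(\pi)$ is the closed set of all $p\in\partial C$ such that
\[
\limsup_{t\to\infty}\pi\{\|z\|>t,\ \hat z\in U\}/H(t)>0\quad\text{for every neighbourhood $U$ of $p$.}
\]
\end{definition}

An $H$-perturbation has the same $H$-core as $\pi$. It also has the same exponent measure, if $\pi$ has one. The next theorem assumes neither regular variation of $\pi$ nor the existence of a limit set.

\begin{theorem}\label{tsize}
Let $\pi\in\PC$, and let $H=O(\Fb)$ be a tail function with radius $\gamma$. A compact set $E$ is the limit set of an $H$-perturbation of $\pi$ if and only if
\begin{itemize}
\item[\textup{(i)}] $E$ is star-shaped,
\item[\textup{(ii)}] $E\setminus\gamma C=E^+(\pi)\setminus\gamma C=E^-(\pi)\setminus\gamma C$, and
\item[\textup{(iii)}] $\gamma\Sigma_H(\pi)\subset E$.
\end{itemize}
\end{theorem}

For $H=\Fb$ the conditions say that $E$ is star-shaped and $\Sigma_{\Fb}(\pi)\subset E\subset C$. The proof removes part of $\pi$ and reassembles its margins by means of the following lemma.

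\begin{lemma}\label{lrec}
Let $E'\subset C$ be compact and star-shaped, and let it meet every facet. Let $\omega$ be a rate for $H$. Let $\nu$ be a finite measure whose margins are atomless, have support $\R$, and have both tails $\asymp\omega H$. Then there is a measure $\nu^*$ with the same margins as $\nu$ such that $E_H^\pm(\nu^*)=E'$ and
\begin{equation}\label{qcusp}
m(z)\to\infty,\qquad m(z)/\|z\|\to0\qquad\text{as $\|z\|\to\infty$ in the support of $\nu^*$.}
\end{equation}
If the margins of $\nu$ have positive continuous densities, then $\nu^*$ has a continuous density.
\end{lemma}

\begin{proof}
We may assume that $\nu$ has mass one. Put $H_1=\omega H$ and let $\PP\{R>t\}=H_1(t)/H_1(0)$. Since $\omega(\phi(t))\ge\omega(t)$, \eqref{qrate} shows that $R$ satisfies the conditions of Lemma~\ref{lmodel}. Let $V$ be independent of $R$, with support $E'$ and with an atom on each facet. Put $Y'=S_R^{-1}V$. Choose $J$ uniformly among the indices $j$ with $|V_j|=\|V\|$, independently of $R$. Define
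\[
Y_J=Y'_J,\qquad Y_i=\pm\max\{\phi(|Y_i'|),\xi(\|Y'\|)\}\quad(i\ne J),
\]
with the sign of $Y'_i$, taken as $+$ if $Y_i'=0$. Then $\|Y\|=\|Y'\|\le R$ and
\begin{equation}\label{qY}
\xi(\|Y\|)\le m(Y)\le\phi(\|Y\|).
\end{equation}
Moreover
\[
\|S_RY-V\|\le\Bigl(\sup_{0\le y\le R}\bigl(\ell(y)-\ell(\phi(y))\bigr)+\ell(\xi(R))\Bigr)\Big/\ell(R),
\]
and by \eqref{qphi} the right side tends to zero as $R\to\infty$. By Lemma~\ref{lmodel} the law of $Y$ has $E_H^\pm=E'$.

For each $i$ and each sign there is an event of positive probability, independent of $R$, on which $Y_i=\pm R$: let $V$ equal the atom on that facet and let $J=i$. As $|Y_i|\le R$, both tails of $Y_i$ are $\asymp H_1$, and its law has support $\R$. So $Y+N$ has a smooth density, positive smooth marginal densities, and marginal tails $\asymp H_1$.

Let $T$ be the increasing coordinatewise map which turns the margins of $Y+N$ into those of $\nu$, and let $\nu^*$ be the law of $T(Y+N)$. By Lemma~\ref{lmild} this vector arises from $Y$ by two mild displacements. Hence $E_H^\pm(\nu^*)=E'$, and \eqref{qY} gives \eqref{qcusp}. Under the last assumption $T$ is a $C^1$ diffeomorphism, so $\nu^*$ has a continuous density.
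\end{proof}

\begin{proof}[Proof of Theorem~\ref{tsize}]
Write $\Sigma=\Sigma_H(\pi)$.

\emph{Necessity.} Let the $H$-perturbation $\pi^*$ have limit set $E$. Lemma~\ref{lbasic}(c) gives (i). Put $\Delta=|\pi^*-\pi|$. By Lemma~\ref{lbasic}(a) and \eqref{qrad}, $E^+(\Delta)\subset\gamma C$. Since $\pi\le\pi^*+\Delta$ and $\pi^*\le\pi+\Delta$, \eqref{qsum} yields
\begin{equation}\label{qout}
E^+(\pi^*)\setminus\gamma C=E^+(\pi)\setminus\gamma C,\qquad E^-(\pi^*)\setminus\gamma C=E^-(\pi)\setminus\gamma C .
\end{equation}
This holds for every $H$-perturbation, and it gives (ii).

Suppose $p\in\partial C$ and $\gamma p\notin E$. As $E$ is compact and star-shaped, there are $\gamma'\in(0,\gamma)$ and a closed neighbourhood $U$ of $p$ in $\partial C$ such that the closed set $A=[\gamma',\infty)U$ misses $E$. For large $t$, the relations $\|z\|>t$ and $\hat z\in U$ imply $S_{s(t)}z\in A$. Therefore
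\[
\pi^*\{\|z\|>t,\ \hat z\in U\}/H(t)\le\pi^*_{s(t)}(A)\to0 .
\]
So $p\notin\Sigma_H(\pi^*)=\Sigma$, which proves (iii).

\emph{Sufficiency. Step 1: the core meets every facet.} By compactness of $\partial C$, the sets $B_k=\{z:\dist(\hat z,\Sigma)>1/k\}$ satisfy
\begin{equation}\label{qBk}
\pi(B_k\cap\{\|z\|>t\})=o(H(t)),\qquad k\ge1 .
\end{equation}
Choose $M$ with $2dM^{-\lambda}<1/2$. Since $\pi\{\|z\|>Mt\}\le2d\Fb(Mt)$, for large $t$ we have
\begin{equation}\label{qlow}
\pi\{\pm z_i>t,\ \|z\|\le Mt\}\ge\Fb(t)/2 .
\end{equation}
On this event $\pm\hat z_i\ge\ell(t)/\ell(Mt)\to1$. Comparison with \eqref{qBk} shows that $\Sigma$ meets every facet. By (i) and (iii), the set $E'=C\cap\gamma^{-1}E$ satisfies the assumptions of Lemma~\ref{lrec}.

\emph{Step 2: the part to be removed.} Choose $t_k$ such that the left side of \eqref{qBk} is at most $2^{-k}H(t)$ for all $t\ge t_k$, and put
\[
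B=\bigcup_kB_k\cap\{\|z\|>t_k\}.
\]
For every $t$ the $k$th set contributes at most $2^{-k}H(t)$ to $\pi(B\cap\{\|z\|>t\})$. By \eqref{qBk} and dominated convergence this mass is $o(H(t))$. So there is a rate $\omega$ for $H$ such that it is at most $H_1(t):=\omega(t)H(t)$. Define
\[
d\nu=\max\{1_B(z),h(\|z\|)\}\,d\pi,\qquad h=\min\{1,H_1/\Fb\}.
\]
Then $\nu\le\pi$, and the two measures have the same null sets. So the margins of $\nu$ are atomless with support $\R$.

On the shell $2^kt<\|z\|\le2^{k+1}t$ we have $h(\|z\|)\le H_1(2^kt)/\Fb(2^{k+1}t)$, and the shell has $\pi$-mass at most $2d\Fb(2^kt)$. Hence
\[
\nu\{\|z\|>t\}\le H_1(t)+O\Bigl(\sum_{k\ge0}H_1(2^kt)\Bigr)=O(H_1(t)).
\]
For large $t$ we have $h\ge H_1(Mt)/\Fb(t)$ on $[t,Mt]$, so \eqref{qlow} gives $\nu\{\pm z_i>t\}\ge H_1(Mt)/2$. Thus all marginal tails of $\nu$ are $\asymp H_1$.

\emph{Step 3: putting it back.} Take $\nu^*$ from Lemma~\ref{lrec} and set
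\[
\pi^*=\pi-\nu+\nu^* .
\]
This is a positive measure with the margins of $\pi$. The measure $\nu+\nu^*$ dominates $|\pi^*-\pi|$, and its marginal tails are $O(H_1)=o(H)$. So $\pi^*$ is an $H$-perturbation. By \eqref{qrad}, $E^\pm(\nu^*)=E\cap\gamma C$. By \eqref{qout} and (ii), $E^\pm(\pi^*)$ agree with $E$ outside $\gamma C$. Hence $E\subset E^-(\pi^*)$.

It remains to show that $E^+(\pi^*)\cap\gamma C\subset E$. The measure $\pi-\nu$ is carried by the complement of $B$, on which $\dist(\hat z,\Sigma)\to0$. So by \eqref{qcone}, (i) and (iii),
\[
E^+(\pi-\nu)\cap\gamma C\subset[0,\gamma]\Sigma\subset E .
\]
Since also $E^+(\nu^*)\subset E$, \eqref{qsum} and Lemma~\ref{lbasic}(b) complete the proof.
\end{proof}

\begin{corollary}\label{ccost}
Let $-\log(1-G_0)$ vary regularly with exponent $\theta>0$, and let $\pi\in\PC$ have limit set $E_0$. Let $E\ne E_0$ be a compact star-shaped subset of $C$ meeting every facet, and put $\gamma_0=\sup\{\|u\|:u\in E\triangle E_0\}$. A measure $\pi^*\in\PC$ with limit set $E$ and
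\[
|\pi^*-\pi|\{\|z\|>t\}=O(t^{-\kappa})
\]
exists if $\kappa<\lambda/\gamma_0^\theta$, and does not exist if $\kappa>\lambda/\gamma_0^\theta$.
\end{corollary}

\begin{proof}
If $\kappa>\lambda/\gamma_0^\theta$, take $H(t)=(1+t)^{-\kappa'}$ with $\kappa'$ strictly between these numbers. By \eqref{qweib} its radius is less than $\gamma_0$, so (ii) of Theorem~\ref{tsize} fails.

If $\lambda<\kappa<\lambda/\gamma_0^\theta$, then $H(t)=(1+t)^{-\kappa}$ has radius $\gamma>\gamma_0$, so (ii) holds. Since $\pi$ is an $H$-perturbation of itself, $\gamma\Sigma_H(\pi)\subset E_0$. These points have norm $\gamma>\gamma_0$, so they lie in $E$, and (iii) holds. This settles the case $\gamma_0<1$. If $\gamma_0=1$, then $\kappa<\lambda$, and any $\pi^*$ given by Corollary~\ref{cpairs}(a) will do.
\end{proof}

\subsection{The standard set-up}\label{sstandard}

\begin{theorem}\label{tstandard}
Assume the standard set-up, and let $\rho$ be the exponent measure of $\pi$.

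\textup{(a)} For a compact set $E$ the following are equivalent.
\begin{itemize}
\item[\textup{(1)}] $E$ is star-shaped and $E_\times\subset E\subset C$.
\item[\textup{(2)}] $E$ is the limit set of a measure in $\PC\cap\DC(\rho)$.
\item[\textup{(3)}] $E$ is the limit set of an $\Fb$-perturbation of $\pi$ with a positive continuous density $f^*$ such that, for every $\e>0$, $f^*=f$ outside a bounded subset of $\{m(z)\ge\e\|z\|\}\cup\{m(z)=0\}$. In particular $f^*=f$ eventually on every ray.
\end{itemize}

Now let $H$ be a tail function with exponent $-\lambda-\beta$, where $\beta>0$, and put $\gamma=(\lambda/(\lambda+\beta))^{1/\theta}$.

\textup{(b)} The limit sets of $H$-perturbations of $\pi$ are exactly the compact star-shaped sets which agree with $E_{\lambda,\theta}$ outside $\gamma C$.

\textup{(c)} All $H$-perturbations of $\pi$ have limit set $E_{\lambda,\theta}$ if and only if $\beta\ge d-1$.
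\end{theorem}

\begin{proof}
(a) Clearly (3) implies (2). Since $\rho$ charges every open orthant, (2) implies (1) by Theorem~\ref{tpairs}. Assume (1). Choose a rate $\omega$ for $\Fb$ with $t\omega(t)\ge\phi(t)$, and define
\begin{align*}
O&=\{\|z\|<2\}\cup\{0<m(z)<2\omega(\|z\|)\|z\|\},\\
B&=\{e^{-\|z\|}\le m(z)\le\omega(\|z\|)\|z\|\}.
\end{align*}
The open set $O$ contains the closed set $B$. The function
\[
\chi(z)=\bigl(1-e^{-1-\|z\|}\bigr)\frac{\dist(z,O^c)}{\dist(z,O^c)+\dist(z,B)}
\]
is continuous, takes values in $[0,1)$, and is positive exactly on $O$. Let $\nu$ have density $\chi f$. Its marginal densities are continuous, by \eqref{qf} and dominated convergence. They are positive because $O$ meets every hyperplane $\{z_i=c\}$.

The set $O\cap\{t<\|z\|\le2t\}$ has volume $O(\omega(t)t^d)$. By \eqref{qf} and summation over dyadic shells, $\nu\{\|z\|>t\}=O(\omega(t)\Fb(t))$. Conversely, fix $j\ne i$. For large $t$ the set
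\[
\{t<\pm z_i<2t,\quad1\le|z_j|\le t\omega(2t),\quad1\le|z_k|\le t\ \ (k\ne i,j)\}
\]
lies in $B$, where $\chi\ge1/2$, and has volume $\asymp\omega(t)t^d$. So all marginal tails of $\nu$ are $\asymp\omega\Fb$.

Apply Lemma~\ref{lrec} with $H=\Fb$ and $E'=E$. Then $\pi^*=\pi-\nu+\nu^*$ is an $\Fb$-perturbation of $\pi$. Its density $f^*=(1-\chi)f+d\nu^*/dz$ is positive and continuous. Far out in the set described in (3), both $\chi$ and the density of $\nu^*$ vanish, the latter by \eqref{qcusp}. So $f^*=f$ there.

Since $E^\pm(\nu^*)=E$, it remains to prove $E^+(\pi-\nu)\subset E_\times$. The restriction of $\pi-\nu$ to $B\cup\{m(z)<e^{-\|z\|}\}$ has a tail which is $O(t^{-\kappa})$ for every $\kappa$. By Lemma~\ref{lbasic}(a), \eqref{qrad} and \eqref{qweib}, its set $E^+$ lies in $\{0\}$. On the rest of the space $m(z)>\phi(\|z\|)$, so $|\hat z_i|\to1$ for all $i$ as $\|z\|\to\infty$. By \eqref{qcone} and Lemma~\ref{lbasic}(a), this part has $E^+\subset E_\times$.

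(b) By \eqref{qweib}, $H$ has radius $\gamma<1$. Write $E_0=E_{\lambda,\theta}$. We claim that
\begin{equation}\label{qcl}
E_0\cap\partial(\gamma C)\subset\overline{E_0\setminus\gamma C}.
\end{equation}
Let $\|u\|=\gamma$, and recall $q$ from \eqref{qE}. If $q(u)>0$, then $(1+\e)u\in E_0\setminus\gamma C$ for small $\e>0$. If $q(u)=0$, then some $|u_i|$ is less than $\gamma$, for otherwise $q(u)=\lambda(1-\gamma^\theta)>0$. Increasing this $|u_i|$ slightly leads to the previous case. This proves \eqref{qcl}.

Theorem~\ref{tsize}, applied to $\pi^*=\pi$, gives $\gamma\Sigma_H(\pi)\subset E_0$. By \eqref{qcl}, condition (iii) of that theorem now follows from (ii), and (b) is proved.

(c) The minimum of $q$ on $\gamma C$ is attained at the points $\pm\gamma e_i$ on the axes, and equals
\[
\lambda-(\lambda+d-1)\gamma^\theta=\lambda\,\frac{\beta-(d-1)}{\lambda+\beta}.
\]
If $\beta<d-1$, then $E_0\cup\gamma C\ne E_0$, and by (b) this set is the limit set of an $H$-perturbation.

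If $\beta\ge d-1$, then $\gamma C\subset E_0$. Let $\pi^*$ be any $H$-perturbation. By \eqref{qout}, $E^+(\pi^*)\subset E_0$ and $E^-(\pi^*)\supset E_0\setminus\gamma C$. The set $E^-(\pi^*)$ is closed, so by \eqref{qcl} it contains $\partial(\gamma C)$. It is star-shaped, so it contains $\gamma C$. Hence $E^+(\pi^*)=E^-(\pi^*)=E_0$.
\end{proof}

\section{Discussion}\label{sdisc}

The exponent measure and the limit set are linked only through a finite amount of information: the list of cones charged by $\rho$ and the list of faces touched by $E$. By Theorem~\ref{tpairs}, any further conclusion about $\rho$ drawn from $E$ must come from assumptions on the model, such as those in \cite{BN12,LW26}. For instance, let $d=2$ and take Laplace margins. A limit set that contains the vertex $(1,1)$ is compatible with every value in $[0,1]$ of the upper tail dependence coefficient, however sharp its corner. To see this, move the desired fraction of the mass from the two positive half-axes to the diagonal.

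Theorem~\ref{tsize} shows how the size of a perturbation limits its effect. The size determines a cube $\gamma C$. Outside the cube nothing can change. Inside it, the set can be redrawn freely, provided that it stays compact and star-shaped and keeps the points $\gamma\Sigma_H(\pi)$. Perturbations of relative size $o(1)$ correspond to $\gamma=1$, which accounts for the sensitivity found in \cite{BEN12}. In the standard set-up the cube shrinks as the relative error $t^{-\beta}$ decreases, and it fits inside $E_{\lambda,\theta}$ exactly when $\beta\ge d-1$. The critical order $t^{-(d-1)}$ is the fraction of the tail mass that lies within a bounded distance of the coordinate axes.

Theorem~\ref{tpairs} allows unequal margins, whereas Theorem~\ref{tsize} is proved for equal symmetric margins and regularly varying bounds $H$. We have imposed no shape constraint on the densities. Which pairs $(\rho,E)$ remain possible under a constraint such as unimodality is a separate question, which we do not address.

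\end{document}
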